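\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Ccal}{\mathscr{C}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\edeg}{\widehat{\deg}}

\begin{document}
\title{An optimal \'etale bound for counting rational points}
\author{Claude}
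\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ over a number field. In their work on xeric varieties, Garcia-Fritz and Pasten bounded the growth exponent of the $L$-rational points of $X$ by $2n[L:\Q]\hat{s}$, where $\hat{s}$ measures the positivity of the diagonal along \'etale covers. We replace $2n$ by $n+1$, which is best possible, and we show that an exponent close to the new bound forces $X$ to contain a rational curve. Both results follow from a bound that involves only the degrees of subvarieties in \'etale covers. That bound also lowers the constant $n(n+3)/2$ in a theorem of Brunebarbe and Maculan to its optimal value $n+1$. The proof uses a single determinant to treat a whole tree of auxiliary subvarieties.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a number field with algebraic closure $k^{\alg}$. Heights are multiplicative and normalized to $\Q$.

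\subsection{Sparsity of rational points}

Let $X$ be a projective variety of dimension $n\ge1$ over $k$, with an ample line sheaf $\Acal$ and an open subset $U$. For a finite extension $L/k$ put
$$
N_\Acal(U,L,T)=\#\{x\in U(L): H_\Acal(x)\le T\}.
$$
Garcia-Fritz and Pasten \cite{GP} call $U$ \emph{xeric} if this is $\ll_\epsilon T^\epsilon$ for all $L$ and all $\epsilon>0$. The arithmetic part of their Main Conjecture says that a smooth $X$ is xeric exactly when $X_{k^\alg}$ has no rational curves.

Their general counting theorem is stated in terms of the diagonal. For $X$ smooth and geometrically irreducible, let $E$ be the exceptional divisor of the blow-up of $X\times X$ along the diagonal, and let $\Acal_1,\Acal_2$ be the two pull-backs of $\Acal$. Let $s(X,\Acal)$ be the infimum of the $t\in\Q$ for which $t(\Acal_1+\Acal_2)-E$ is nef. Let $\hat{s}=\hat{s}(X,\Acal)$ be the infimum of $s(X',\pi^*\Acal)$ over the geometrically irreducible finite \'etale Galois covers $\pi:X'\to X$. Building on work of Tanimoto \cite{Tan}, they prove \cite[Theorem 6.2]{GP} that
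\begin{equation}\label{EqGP}
N_\Acal(X,L,T)\ll_\epsilon T^{2n[L:\Q]\hat{s}+\epsilon}.
\end{equation}
They use this to show that compact ball quotients are xeric.

A second general bound is due to Brunebarbe and Maculan \cite[\S1.3]{BM}. If every positive dimensional subvariety $Y$ meeting $U$ has degree at least $d^{\dim Y}$, then
\begin{equation}\label{EqBM}
N_\Acal(U,L,T)\ll_\epsilon T^{\frac{n(n+3)}{2d}[L:\Q]+\epsilon}.
\end{equation}
Extending work of Ellenberg, Lawrence and Venkatesh \cite{ELV}, they deduce that varieties with large algebraic fundamental group are xeric.

For $n\ge2$ neither bound gives the correct exponent for $\Pro^n$. The goal of this article is to prove a bound that contains the optimal form of both.

\subsection{The main theorem}

\begin{definition}
Let $Y\subseteq X_{k^\alg}$ be an irreducible closed subvariety. Its \emph{\'etale degree} $\edeg_\Acal Y$ is the supremum of $\deg_{\pi^*\Acal}Y'$, where $\pi:X'\to X_{k^\alg}$ runs over the finite \'etale covers and $Y'$ over the irreducible components of $\pi^{-1}(Y)$.
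\end{definition}

Equivalently, $\edeg_\Acal Y$ is $\deg_\Acal Y$ times the order of the image, in $\pi_1^{\text{\'et}}(X_{k^\alg})$, of the fundamental group of the normalization of $Y$. Given $0<d_1\le\dots\le d_n\le\infty$, we write
$$
\beta=\frac{2}{d_1}+\frac1{d_2}+\frac1{d_3}+\dots+\frac1{d_n}.
$$

\begin{theorem}[Main theorem]\label{ThmMain}
Let $X$ be a normal projective geometrically irreducible variety of dimension $n$ over $k$, let $\Acal$ be ample, and let $U\subseteq X$ be open. Let $0<d_1\le\dots\le d_n\le\infty$. Assume that $\edeg_\Acal Y\ge d_j^{\,j}$ for every irreducible closed $Y\subseteq X_{k^\alg}$ of dimension $j\ge1$ meeting $U$. Then for every finite extension $L/k$,
$$
N_\Acal(U,L,T)\ll_\epsilon T^{[L:\Q]\beta+\epsilon}.
$$
\end{theorem}

When all the $d_j$ equal $d$ we have $\beta=(n+1)/d$. Thus $n(n+3)/2$ can be replaced by $n+1$ in \eqref{EqBM}. For \eqref{EqGP} we obtain:

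\begin{corollary}\label{CoroDiag}
Assume moreover that $X$ is smooth. Let $f\le n$ be the largest dimension of a subvariety of finite \'etale degree. Then
$$
N_\Acal(X,L,T)\ll_\epsilon T^{(f+1)[L:\Q]\hat{s}+\epsilon}.
$$
In particular, \eqref{EqGP} holds with $n+1$ in place of $2n$.
\end{corollary}

The constant $n+1$ is optimal in both statements. Indeed, $(\Pro^n,\Ocal(1))$ has $d=\hat{s}=1$, and it has $\asymp T^{(n+1)[L:\Q]}$ points of height at most $T$ by Schanuel's theorem \cite{Sch}. Further examples are given in Section \ref{SecEx}.

Growth near this extreme can only occur in the presence of rational curves:

\begin{theorem}\label{ThmCurves}
In the setting of Corollary \ref{CoroDiag}, let $U$ be an open set that meets no rational curve of $X_{k^\alg}$. Then
$$
N_\Acal(U,L,T)\ll_\epsilon T^{2^{-1/n}(n+1)[L:\Q]\hat{s}+\epsilon}.
$$
\end{theorem}

\subsection{A uniform bound} The results above follow from a statement that is uniform in the variety.

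\begin{theorem}\label{ThmUniform}
Fix $k$, integers $M,n,e\ge1$, real numbers $0<d_1\le\dots\le d_n$, and $\epsilon>0$. There is a constant $C$ with the following property. Let $X\subseteq\Pro^M_k$ be a closed subvariety of dimension $n$ and degree at most $e$. Let $Z$ be the union, over $1\le j\le n$, of the irreducible $j$-dimensional subvarieties of $X_{k^\alg}$ of degree less than $d_j^{\,j}$. Then for all $T\ge1$,
$$
\#\{x\in X(k)-Z: H(x)\le T\}\le C\,T^{[k:\Q]\beta+\epsilon}.
$$
\end{theorem}

For example, take $k=\Q$ and $X$ of degree $D$. Away from the subvarieties $Y$ of degree less than $D^{\dim Y/n}$, there are $\ll T^{(n+1)/D^{1/n}+\epsilon}$ points of height at most $T$. For curves this is Heath-Brown's theorem \cite{HB}. For surfaces in $\Pro^3$, Salberger \cite{Sal} obtained the exponent $3/\sqrt{D}$ away from curves of bounded degree.

The proof belongs to the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}. Applied one dimension at a time, as in \cite{ELV,BM}, that method costs $(j+1)/d_j$ in dimension $j$. The sum of these costs is the constant in \eqref{EqBM}. We instead put points from many nested subvarieties into one determinant. The congruences in all dimensions are then compared with the height of that one determinant.

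Several ingredients come from earlier work. The simultaneous use of many primes is due to Salberger \cite{Sal}. Filtered linear series appear in the determinant method in the work of Chen \cite{Chen} and Liu \cite{Liu}. The use of \'etale covers goes back to Ellenberg--Venkatesh \cite{EV}; see also Chiu \cite{Chiu} for recent work on towers of covers. We measure the size of sets by Hrushovski's coarse dimension \cite{Hr}, as Bays and Breuillard do in \cite{BB}.

\subsection{Structure of the paper}

Section \ref{SecDet} contains the arithmetic input. In Section \ref{SecTowers} we find, inside any large set of rational points, a tree of subsets that satisfy many congruences. In Section \ref{SecInterp} we bound the number of these congruences. Theorem \ref{ThmUniform} is proved in Section \ref{SecUniform}, and Theorem \ref{ThmMain} in Section \ref{SecEtale}. Section \ref{SecDiag} treats the invariant $\hat{s}$, and Section \ref{SecEx} gives examples.

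\subsection{Some final questions}

We do not prove the Main Conjecture of \cite{GP}. It predicts the exponent $0$ in Theorem \ref{ThmCurves} when $U=X$, and we only obtain a saving in the exponent. The case $\beta=0$ of Theorem \ref{ThmMain} is the theorem of \cite{BM}, so our improvement concerns positive exponents.

One might hope to replace the sum $\beta$ by $\max_j (j+1)/d_j$. We show in Section \ref{SecEx} that this is false, even up to a constant factor independent of $n$. What remains is the following:

\begin{question}
What is the best exponent in Theorem \ref{ThmMain} for an arbitrary sequence $d_1\le\dots\le d_n$?
\end{question}

\section{Congruences and determinants}\label{SecDet}

The goal of this section is to set up the determinant method in an ultrapower. This spares us from tracking the degrees of auxiliary varieties.

Fix a non-principal ultrafilter on $\N$. Limits in the index $i$, and the words ``almost all $i$'', refer to it. Fix real numbers $B_i\to\infty$ and put $H_k=H^{[k:\Q]}$. Let $\Omega$ be the ultrapower of $k^\alg$. It is an algebraically closed field.

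An \emph{internal set} is the ultraproduct $S\subseteq\Pro^M(\Omega)$ of a sequence of sets
$$
S_i\subseteq\{x\in\Pro^M(k):H_k(x)\le B_i\}.
$$
Its intersection with a Zariski closed subset of $\Pro^M_\Omega$ is again internal. We write $\overline S$ for its Zariski closure, and put
$$
\delta(S)=\lim_i\frac{\log\#S_i}{\log B_i},\qquad \delta(\emptyset)=-\infty.
$$
If $S\neq\emptyset$ then $0\le\delta(S)\le M+1$. Also $\delta(S\cup S')=\max\{\delta(S),\delta(S')\}$.

A non-empty internal set $S$ is \emph{primitive} if $\delta(S\cap W)<\delta(S)$ for every closed $W\subsetneq\overline S$. In that case $\overline S$ is irreducible, and every internal subset with the same $\delta$ is primitive with the same closure. Every non-empty internal set $S$ has a primitive subset with the same $\delta$: take $S\cap W$, with $W$ minimal among the closed sets satisfying $\delta(S\cap W)=\delta(S)$.

\begin{lemma}[Removing countably many subvarieties]\label{LemmaCountable}
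Let $S$ be primitive and let $W_1,W_2,\dots$ be proper closed subsets of $\overline S$. There is an internal set $S'\subseteq S$, disjoint from every $W_r$, with $\delta(S')=\delta(S)$.
\end{lemma}
\begin{proof}
Represent $S\cap W_r$ by sets $S_{i,r}\subseteq S_i$. Let $r(i)$ be the largest $r\le i$ such that $S_{i,1}\cup\dots\cup S_{i,r}$ contains at most half of $S_i$. Since $S$ is primitive, $\lim_i r(i)=\infty$. Take $S_i'=S_i-\bigcup_{r\le r(i)}S_{i,r}$.
\end{proof}

Now fix $\eta>0$. By a \emph{prime} we mean a sequence $\pfrak=(\pfrak_i)$ of prime ideals of $k$ with
$$
\lim_i\frac{\log\Nm\pfrak_i}{\log B_i}=\eta.
$$
Two sequences are identified if they agree for almost all $i$. By the prime ideal theorem there are infinitely many primes. Fix disjoint infinite sets of primes $\Pcal_1,\dots,\Pcal_M$.

We say that an internal set $S$ \emph{lies in a $j$-disc at $\pfrak$} if the following holds for almost all $i$. There are power series $\phi_0,\dots,\phi_M$ in $j$ variables over the completed local ring $\Ocal_{\pfrak_i}$, one of them equal to $1$, such that every point of $S_i$ has the form $[\phi_0(u):\dots:\phi_M(u)]$ with $u\in(\pfrak_i\Ocal_{\pfrak_i})^j$.

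\begin{lemma}[Passing to a disc]\label{LemmaDisc}
Let $S$ be primitive with $\dim\overline S=j\ge1$, and let $\Pcal$ be an infinite set of primes. There are $\pfrak\in\Pcal$ and a non-empty internal set $S'\subseteq S$ that lies in a $j$-disc at $\pfrak$ and satisfies $\delta(S')\ge\delta(S)-j\eta$.
\end{lemma}
\begin{proof}
A form of given degree vanishes on $\overline S$ if and only if it vanishes on a suitable finite subset of $S$. By Cramer's rule, the ideal of $\overline S$ therefore has generators whose coefficients are represented by elements of $k$ of height $B_i^{O(1)}$.

Choose an affine chart meeting $\overline S$. Choose $M-j$ of the generators, say $g_1,\dots,g_{M-j}$, and a maximal minor $J$ of their Jacobian matrix that does not vanish identically on $\overline S$. Discard the points outside the chart and those with $J=0$. This does not change $\delta(S)$.

For $x\in S_i$, the affine coordinates of $x$, the coefficients of the $g_l$, and the non-zero number $J(x)$ all have height at most $B_i^c$. Here $c$ is independent of $i$ and $x$. Take a finite set $\Pcal'\subseteq\Pcal$ that is large in terms of $c$, $\eta$ and the number of these quantities. Then for almost all $i$ and every $x\in S_i$, there is $\pfrak\in\Pcal'$ such that all these quantities are integral at $\pfrak_i$ and $J(x)$ is a unit. So one $\pfrak$ serves for a positive proportion of $S_i$.

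Modulo $\pfrak_i$, the system $g_1=\dots=g_{M-j}=0$, $J\ne0$ has at most $(\Nm\pfrak_i)^j\prod\deg g_l$ solutions. This follows by fixing the $j$ coordinates not involved in $J$ and applying B\'ezout's theorem. Let $S_i'$ be the most populated residue class. By the implicit function theorem over $\Ocal_{\pfrak_i}$, it lies in a $j$-disc.
\end{proof}

Let $\omega_j(v)$ be the least possible sum of the degrees of $v$ distinct monomials in $j$ variables. Write $|y|$ for the sum of the coordinates of $y\in\R_{\ge0}^j$. Among sets of volume $v$, the integral of $|y|$ is smallest on a simplex $\{|y|\le r\}$. Applying this to a union of $v$ unit cubes gives
\begin{equation}\label{EqOmega}
\omega_j(v)\ge\frac{j}{j+1}(j!\,v)^{1/j}\,v-jv.
\end{equation}

\begin{lemma}[The determinant inequality]\label{LemmaDet}
Let $(x_\alpha)_{\alpha\in\Gamma}$ be finitely many points of an internal set, imposing independent conditions on forms of degree $m$. Suppose we are given finitely many triples $(I,j,\pfrak)$, with $I\subseteq\Gamma$, such that $\{x_\alpha:\alpha\in I\}$ lies in a $j$-disc at $\pfrak$. Assume that triples with the same prime have disjoint sets $I$. Then
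$$
\eta\sum_{(I,j,\pfrak)}\omega_j(\#I)\le m\,\#\Gamma.
$$
\end{lemma}
\begin{proof}
Choose $\#\Gamma$ monomials of degree $m$ whose values at the $x_\alpha$ form an invertible matrix, with rows indexed by $\Gamma$. Work with the corresponding matrix over $k$, for almost all $i$.

At the place $\pfrak_i$, scale the homogeneous coordinates of each point to be integral and primitive. Up to units, the rows in $I$ are the values of integral power series at points of $(\pfrak_i\Ocal_{\pfrak_i})^j$. Expand these series in monomials and apply the Cauchy--Binet formula. Every maximal minor of these rows is then divisible by $\pfrak_i^{\omega_j(\#I)}$, as in \cite{HB}. By Laplace expansion, the exponents coming from disjoint sets of rows add up.

Using the trivial bound at all other places, the product formula gives
$$
\sum_{(I,j,\pfrak)}\omega_j(\#I)\log\Nm\pfrak_i\le m\,\#\Gamma\log B_i+[k:\Q]\log(\#\Gamma)!.
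$$
Divide by $\log B_i$ and pass to the limit.
\end{proof}

In particular, take $m=1$ and two distinct points. An internal set with more than one element lies in discs at no more than $2/\eta$ primes.

\section{Towers of subvarieties}\label{SecTowers}

In this section we organize the repeated use of Lemma \ref{LemmaDisc}. The result is a tree of subvarieties whose levels are Zariski dense in algebraic families.

\begin{definition}
A \emph{tower} of length $r\ge0$ consists of:
\begin{itemize}
\item[(i)] schemes of finite type $P_0\to P_1\to\dots\to P_r$ over $k^\alg$, each map being smooth and surjective with geometrically irreducible fibres;
\item[(ii)] a morphism $\ev:P_0\to\Pro^M$;
\item[(iii)] integers $0=j_0<j_1<\dots<j_r\le M$ and $c_1,\dots,c_r\ge0$.
\end{itemize}
For $b\in P_a(\Omega)$, let $Y_b\subseteq\Pro^M_\Omega$ be the closure of the image under $\ev$ of the fibre of $P_0\to P_a$ over $b$.
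\end{definition}

Up to isomorphism there are only countably many towers.

\begin{definition}
Let $S$ be an internal set. A point $b\in P_0(\Omega)$ is \emph{realized in $S$} if $\ev(b)\in S$. For $a\ge1$, a point $b\in P_a(\Omega)$ is \emph{realized in $S$} if $\dim Y_b=j_a$ and there is an internal set $S_b\subseteq S$ such that:
\begin{itemize}
\item[(i)] $S_b$ lies in a $j_a$-disc at each of $c_a$ distinct primes of $\Pcal_{j_a}$;
\item[(ii)] in the fibre of $P_{a-1}\to P_a$ over $b$, the points realized in $S_b$ are Zariski dense.
\end{itemize}
\end{definition}

We will use the following elementary fact. If $P\to P'$ is an open map, a subset of $P$ that is dense in each fibre over a dense subset of $P'$ is dense in $P$. Smooth morphisms are open. So if $b$ is realized in $S$, then $Y_b\cap S$ is dense in $Y_b$.

\begin{proposition}\label{PropTower}
Let $S$ be a non-empty internal set. There are a tower with $j_r\le\dim\overline S$ and a point of $P_r(\Omega)$ realized in $S$, such that
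$$
\delta(S)\le\eta\sum_{a=1}^r(c_a+1)j_a.
$$
\end{proposition}
\begin{proof}
We use induction on $\dim\overline S$. We may assume that $S$ is primitive. Put $Y=\overline S$ and $j=\dim Y$. If $j=0$, take $r=0$ and $P_0=\Pro^M$.

Assume $j\ge1$. Let $c\ge0$ be the largest integer for which there is a primitive $S'\subseteq S$ with the following properties:
\begin{itemize}
\item its closure is $Y$;
\item it lies in $j$-discs at $c$ distinct primes of $\Pcal_j$;
\item $\delta(S')\ge\delta(S)-cj\eta$.
\end{itemize}
The value $c=0$ is allowed, and $c\le2/\eta$ by the remark after Lemma \ref{LemmaDet}. Fix such an $S'$.

Call a tower \emph{eligible} if all its $j_a$ are less than $j$ and
$$
\eta\sum_a(c_a+1)j_a\ge\delta(S)-(c+1)j\eta.
$$
For an eligible tower $\tau$, let $R_\tau$ be the set of $\Omega$-points of its last scheme that are realized in $S'$. Let $W_\tau\subseteq Y$ be the closure of the union of the $Y_b$ with $b\in R_\tau$.

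We claim that $W_\tau=Y$ for some eligible $\tau$. Otherwise, Lemma \ref{LemmaCountable} gives a subset of $S'$ with the same $\delta$ that avoids every $W_\tau$. Apply Lemma \ref{LemmaDisc} to this subset, with a prime of $\Pcal_j$ not used so far, and then pass to a primitive subset. We obtain a primitive $S''\subseteq S'$ that avoids every $W_\tau$, lies in $j$-discs at $c+1$ primes, and satisfies $\delta(S'')\ge\delta(S)-(c+1)j\eta$.

By the maximality of $c$, we have $\dim\overline{S''}<j$. The induction hypothesis gives an eligible tower $\tau$ and a point $b$ of its last scheme realized in $S''$. Then $Y_b\subseteq W_\tau$ and $Y_b$ meets $S''$. This contradiction proves the claim.

Fix $\tau$ with $W_\tau=Y$, and write it as $P_0\to\dots\to P_{r-1}$. Let $Q\subseteq(P_{r-1})_\Omega$ be minimal among the closed sets for which the $Y_b$ with $b\in R_\tau\cap Q$ have dense union in $Y$. Since $Y$ is irreducible, minimality shows that $Q$ is irreducible and that $R_\tau\cap Q$ is dense in $Q$. It also shows that the union remains dense in $Y$ when $Q$ is replaced by its smooth locus $Q^\circ$.

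Spread out $Q^\circ\to P_{r-1}$ over a finitely generated $k^\alg$-subalgebra of $\Omega$. This gives a morphism $P'_{r-1}\to P_{r-1}$ and a smooth surjection $P'_{r-1}\to P'_r$ with geometrically irreducible fibres, whose fibre over some $b\in P'_r(\Omega)$ is $Q^\circ$. Put
$$
P'_a=P_a\times_{P_{r-1}}P'_{r-1}\quad(a<r),\qquad j_r=j,\qquad c_r=c.
$$
This is a tower, and $Y_b=Y$. The point $b$ is realized in $S$, with $S_b=S'$. The required inequality holds because $\tau$ is eligible.
\end{proof}

\section{Interpolation along a tower}\label{SecInterp}

The main result of this section bounds the integers $c_a$.

\begin{proposition}\label{PropKey}
Let $r\ge1$ and let $b\in P_r(\Omega)$ be realized in some internal set. Assume there is a closed set $Z\subsetneq Y_b$ such that every irreducible closed subvariety of $Y_b$ of dimension $j\ge1$, not contained in $Z$, has degree at least $d_j^{\,j}$. Then
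$$
\eta\sum_{a=1}^r c_a\,j_a\,d_{j_a}\le j_r+1.
$$
\end{proposition}

We need two lemmas. The first is a Brunn--Minkowski estimate of a kind familiar from K-stability, cf.\ \cite{Fuj}.

\begin{lemma}\label{LemmaConvex}
Let $\Delta\subseteq\R^q$ be a convex body and let $1\le j\le q$. For $y$ in the projection of $\Delta$ to the last $q-j$ coordinates, let $\Delta_y\subseteq\R^j$ be the fibre. Put $\rho(y)=(j!\,\vol\,\Delta_y)^{1/j}$ and $R=\max\rho$. Then
$$
\frac{j}{j+1}\cdot\frac{\int\rho^{j+1}}{\int\rho^j}\ge\frac{jR}{q+1}.
$$
\end{lemma}
\begin{proof}
For $j=q$ this is an equality, so assume $j<q$. By the Brunn--Minkowski inequality, $\rho$ is concave. By the same inequality, so is $\psi(t)=\vol\{\rho\ge t\}^{1/(q-j)}$ on $[0,R]$. Hence $\psi(t)/(R-t)$ is non-decreasing. By Fubini's theorem and Chebyshev's integral inequality, the left-hand side equals
$$
\frac{\int_0^R t^j\psi(t)^{q-j}dt}{\int_0^R t^{j-1}\psi(t)^{q-j}dt}\ \ge\ \frac{\int_0^R t^j(R-t)^{q-j}dt}{\int_0^R t^{j-1}(R-t)^{q-j}dt}=\frac{jR}{q+1}.\qedhere
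$$
\end{proof}

Order $\N^q$ lexicographically, comparing the \emph{last} coordinates first. For a non-zero $g\in\Omega[[t_1,\dots,t_q]]$, let $\nu(g)$ be the smallest exponent occurring in $g$.

For $\alpha\in\N^q$ and $1\le l\le q$, introduce an indeterminate $u_{l,\alpha}$ that depends only on $(l;\alpha_l,\dots,\alpha_q)$. Put $u_\alpha=(u_{1,\alpha},\dots,u_{q,\alpha})$. Thus, if $\alpha$ and $\alpha'$ agree beyond the $j$-th coordinate, so do $u_\alpha$ and $u_{\alpha'}$. The next lemma uses the ``unique monomial'' argument from polynomial interpolation, cf.\ \cite{Dum}.

\begin{lemma}\label{LemmaVandermonde}
Let $\Gamma\subseteq\N^q$ be finite. For $\gamma\in\Gamma$, let $g_\gamma$ be a power series with $\nu(g_\gamma)=\gamma$. Then $\det\big(g_\gamma(u_\alpha)\big)_{\alpha,\gamma\in\Gamma}\ne0$.
\end{lemma}
\begin{proof}
Give $t_l$ and $u_{l,\alpha}$ the weight $w^l$, where $w$ is a large integer. Then $t^\gamma$ is the only monomial of least weight in $g_\gamma$. So it suffices to show that $\det(u_\alpha^\gamma)\ne0$.

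Suppose that a permutation $\sigma$ of $\Gamma$ satisfies $\prod u_\alpha^{\sigma(\alpha)}=\prod u_\alpha^\alpha$. Comparing the exponents of the indeterminates with $l=q$, we get for every $v$
$$
\sum_{\alpha_q=v}\sigma(\alpha)_q=\sum_{\alpha_q=v}v.
$$
Taking the values $v$ in increasing order, we find that $\sigma$ preserves the last coordinate. The same argument within each level set of $\alpha_q$ shows that $\sigma$ preserves $\alpha_{q-1}$, and so on. Thus $\sigma$ is the identity, and the diagonal term does not cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropKey}]
Replace each $P_a$ by its fibre over $b$. Then the $P_a$ are smooth irreducible varieties over $\Omega$, and $P_r$ is a point. Put $Y=Y_b$ and $q=j_r$.

\emph{Step 1: a flag adapted to the tower.}
For each $a$, some realized point $b'\in P_a$ has $\dim Y_{b'}=j_a$. So at a general point $z\in P_0$, the map $d\,\ev$ has rank at least $j_a$ on
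$$
V_a=\ker(T_zP_0\to TP_a),
$$
for every $a$.

Choose \'etale coordinates near $z$ such that, for every $a$, the last $\dim P_a$ of them are pulled back from \'etale coordinates on $P_a$. Each $V_a$ is then spanned by coordinate vectors. Select successively $q$ of the coordinates, say $t_1,\dots,t_q$, so that their coordinate vectors have independent images under $d\,\ev$ and the first $j_a$ of these vectors lie in $V_a$.

Setting all other coordinates constant gives a smooth $q$-dimensional subvariety $F\ni z$. After shrinking, $F$ is irreducible, the $t_l$ are \'etale coordinates on it, and $\ev|_F$ has injective differential everywhere. By construction, the \'etale coordinates of $P_a$ restrict on $F$ either to constants or to some of $t_{j_a+1},\dots,t_q$.

Let $F_j$ be the connected component through $z$ of the level set of $(t_{j+1},\dots,t_q)$ in $F$. Let $Y_j$ be the closure of $\ev(F_j)$. It has dimension $j$, and $Y_q=Y$. Move $z$ to a general point of $F$, then to a general point of $F_{q-1}$, and so on. In this way we arrange that $x=\ev(z)$ is not in $Z$ and is a smooth point of every $Y_j$.

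Normalize so that $t(z)=0$. The completed local ring of $Y$ at $x$ is then $\Omega[[t_1,\dots,t_q]]$, and $Y_j$ is given in it by $t_{j+1}=\dots=t_q=0$. Moreover $\deg Y_j\ge d_j^{\,j}$.

\emph{Step 2: the Okounkov body.}
Trivialize $\Ocal(1)$ at $x$, and let $\Gamma_m\subseteq\N^q$ be the set of values of $\nu$ on the non-zero elements of $H^0(Y,\Ocal(m))$. Up to the order of the coordinates, $\nu$ is the valuation of the flag $Y_\bullet$.

By \cite[Lemma 1.4 and Theorem 2.3]{LM}, we have $\#\Gamma_m=h^0(Y,\Ocal(m))$, and the closed convex hull $\Delta$ of $\bigcup_m m^{-1}\Gamma_m$ is a convex body of volume $\deg Y/q!$. Hence $\Gamma_m$ consists of all but $o(m^q)$ of the lattice points of $m\Delta$.

For large $m$, all sections of $\Ocal(m)$ on $Y$ and on the $Y_j$ are restrictions of forms. So $\Delta\cap(\R^j\times\{0\})$ contains the corresponding body for $Y_j$, whose volume is $\deg Y_j/j!$. In the notation of Lemma \ref{LemmaConvex}, this gives $R\ge\rho(0)\ge d_j$.

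For $0\le a\le r$, an \emph{$a$-cluster} is a non-empty fibre of the projection of $\Gamma_m$ to the last $q-j_a$ coordinates. The $0$-clusters are singletons, and $\Gamma_m$ is the only $r$-cluster.

Let $a\ge1$ and $j=j_a$. The slice of $m\Delta$ over a lattice point $my$ contains $m^j\rho(y)^j/j!+O(m^{j-1})$ lattice points. Deleting one of them changes the right-hand side of \eqref{EqOmega} by $O(m)$. Taking Riemann sums and using Lemma \ref{LemmaConvex}, we obtain as $m\to\infty$
\begin{equation}\label{EqGain}
\sum_{I\text{ an $a$-cluster}}\omega_{j_a}(\#I)\ge\Big(\frac{j_a\,d_{j_a}}{q+1}-o(1)\Big)\,m\,\#\Gamma_m.
\end{equation}

\emph{Step 3: configurations.}
Fix a large $m$. A \emph{configuration} assigns a point $b_I\in P_a$ to each $a$-cluster $I$, for every $a$, in a way compatible with inclusions of clusters and with the maps $P_{a-1}\to P_a$. Configurations form a variety $\Ccal$. It is built from the point $P_r$ by adding one cluster at a time, and each step is a base change of some $P_{a-1}\to P_a$.

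A configuration determines points $x_\alpha=\ev(b_{\{\alpha\}})$ for $\alpha\in\Gamma_m$. Let $\Ccal^\circ\subseteq\Ccal$ be the open set where these points impose independent conditions on forms of degree $m$.

For each $\alpha$, consider the formal point of $F$ at $z$ with coordinates $t=u_\alpha$. By Step 1, two such points in the same $a$-cluster have the same image in $P_a$. So together they define a point of $\Ccal$ with values in the power series ring in the $u_{l,\alpha}$. By Lemma \ref{LemmaVandermonde}, its generic point lies in $\Ccal^\circ$. Thus $\Ccal^\circ\ne\emptyset$.

\emph{Step 4: the determinant.}
Build configurations from the top down, as follows. Suppose that the point $b_I$ and its set $S_{b_I}$ have been chosen. For each cluster $I'\subseteq I$ of the next lower level, choose a point $b_{I'}$ over $b_I$ that is realized in $S_{b_I}$. If $I'$ has level at least $1$, also choose a set $S_{b_{I'}}\subseteq S_{b_I}$ witnessing this.

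At each step the allowed points are dense in the fibre of an open map. So the configurations obtained in this way are dense in $\Ccal$, and one of them lies in $\Ccal^\circ$.

For this configuration, the points $x_\alpha$ of any $a$-cluster, $a\ge1$, lie in a $j_a$-disc at $c_a$ primes of $\Pcal_{j_a}$. Clusters of the same level are disjoint, and clusters of different levels use different primes. Lemma \ref{LemmaDet} therefore gives
$$
\eta\sum_{a=1}^r c_a\sum_{I\text{ an $a$-cluster}}\omega_{j_a}(\#I)\le m\,\#\Gamma_m.
$$
Combine this with \eqref{EqGain} and let $m\to\infty$.
\end{proof}

\section{The uniform bound}\label{SecUniform}

\begin{proof}[Proof of Theorem \ref{ThmUniform}]
Suppose that the theorem fails. Then there are varieties $X_i$, with exceptional sets $Z_i$, and numbers $T_i$ such that the sets
$$
S_i=\{x\in X_i(k)-Z_i:H(x)\le T_i\}
$$
satisfy $\#S_i>i\,T_i^{[k:\Q]\beta+\epsilon}$. By Northcott's theorem $T_i\to\infty$. Take $B_i=T_i^{[k:\Q]}$. The resulting internal set $S$ has $\delta(S)>\beta$.

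Each $X_i$ is cut out set-theoretically by boundedly many forms of degree at most $e$. The ultraproducts of these forms define a closed set $X\subseteq\Pro^M_\Omega$ of dimension $n$ containing $S$.

Let $Z\subseteq X$ be the union, over $1\le j\le n$, of the supports of the effective $j$-cycles on $X$ of degree less than $d_j^{\,j}$. It is closed because Chow varieties are projective. Membership of a point in $Z$ is a constructible condition on that point and on the coefficients of the defining forms. By {\L}o\'s's theorem, $S\cap Z=\emptyset$.

Fix $\eta>0$ and take the tower given by Proposition \ref{PropTower}. For each $1\le a\le r$, some $b\in P_a(\Omega)$ is realized in $S$. The variety $Y_b$ lies in $X$ and meets $S$, so it is not contained in $Z$. Thus Proposition \ref{PropKey} applies to every truncation $P_0\to\dots\to P_a$.

Put $y_j=\eta\,c_a\,j_a\,d_{j_a}$ if $j=j_a$ for some $a\ge1$, and $y_j=0$ otherwise. We have shown that
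$$
y_1+\dots+y_l\le l+1\qquad(1\le l\le n).
$$
The numbers $1/d_l$ are non-increasing. With $1/d_{n+1}=0$, summation by parts gives
$$
\eta\sum_a c_aj_a=\sum_{j=1}^n\frac{y_j}{d_j}\le\sum_{l=1}^n(l+1)\Big(\frac1{d_l}-\frac1{d_{l+1}}\Big)=\beta.
$$
By Proposition \ref{PropTower}, $\delta(S)\le\beta+n^2\eta$. For small $\eta$ this is a contradiction.
\end{proof}

Theorem \ref{ThmUniform} also applies to a fixed projective variety with any ample line sheaf $\Acal$. Indeed, passing to a very ample $\Acal^{\otimes m}$ replaces $d_j$ by $md_j$ and $T$ by $O(T^m)$, and this leaves the bound unchanged.

\section{\'Etale covers}\label{SecEtale}

In this section we deduce the main theorem. First we show that a single cover achieves the required degrees. This is a variant of the geometric theorem of \cite{BM}.

\begin{lemma}\label{LemmaCover}
In the setting of Theorem \ref{ThmMain}, assume that the $d_j$ are finite. There is a connected finite \'etale cover $\pi:X'\to X_{k^\alg}$ such that every irreducible closed $Y'\subseteq X'$ of dimension $j\ge1$ meeting $\pi^{-1}(U)$ has $\deg_{\pi^*\Acal}Y'\ge d_j^{\,j}$.
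\end{lemma}
\begin{proof}
For a connected Galois cover $X'$, let $C_j(X')$ be the set of push-forwards to $X_{k^\alg}$ of the non-zero effective $j$-cycles on $X'$ of degree less than $d_j^{\,j}$. It is a closed subset of a fixed finite union of Chow varieties of $X_{k^\alg}$. It can only shrink when $X'$ is replaced by a larger cover. By noetherianity we can choose $X'$ such that $C_j(X')\subseteq C_j(X'')$ for all $j$ and all connected Galois covers $X''$.

Suppose that $Y'\subseteq X'$ meets $\pi^{-1}(U)$ and has degree less than $d_j^{\,j}$. Put $Y=\pi(Y')$. For every $X''$, the cycle $\pi_*Y'$ is the push-forward of an effective cycle on $X''$. So some component of the preimage of $Y$ in $X''$ has degree at most $\deg Y'$. All these components are conjugate, so they all satisfy this bound. Every connected cover is dominated by a Galois one. Hence $\edeg_\Acal Y\le\deg Y'<d_j^{\,j}$, contrary to the hypothesis.
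\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Replacing each $d_j$ by $\min\{d_j,K\}$ and letting $K\to\infty$, we may assume that the $d_j$ are finite. We may also assume that $X(L)\ne\emptyset$. Take $X'$ as in Lemma \ref{LemmaCover}.

By \cite[Lemma 2.6]{GP}, there is a geometrically irreducible finite \'etale Galois cover of $X_L$ that dominates $X'$ over $k^\alg$. By the Chevalley--Weil theorem in the form \cite[Lemma 2.5]{GP}, this cover has finitely many twists $\pi_i:X_i\to X_L$, defined over $L$, such that $X(L)=\bigcup_i\pi_i(X_i(L))$.

Every $X_i$ dominates $X'$ geometrically, so it satisfies the conclusion of Lemma \ref{LemmaCover}. Apply Theorem \ref{ThmUniform} over $L$ to each pair $(X_i,\pi_i^*\Acal)$. Its exceptional set does not meet $\pi_i^{-1}(U)$. The result follows by functoriality of heights.
\end{proof}

\section{Positivity of the diagonal}\label{SecDiag}

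We now compare degrees of subvarieties with the invariant $s$. This gives Corollary \ref{CoroDiag} and Theorem \ref{ThmCurves}.

\begin{lemma}\label{LemmaDiag}
Let $X$ be smooth and projective over $k^\alg$, and let $t>s(X,\Acal)$ be rational. Let $Y\subseteq X$ be an irreducible closed subvariety of dimension $j\ge1$. Then:
\begin{itemize}
\item[(i)] $t^j\deg_\Acal Y\ge1$;
\item[(ii)] if $t^j\deg_\Acal Y<2$, then every non-empty open subset of $Y$ meets a rational curve contained in $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $A=t\Acal$ and $V=A^j\cdot Y$. Restrict the nef class $A_1+A_2-E$ to the fibre over a point $x\in X$. This shows that $A-E_x$ is nef on the blow-up of $X$ at $x$. Intersecting with the strict transform of $Y$, for $x\in Y$, gives (i).

For (ii), let $\tilde Y$ be the normalization of $Y$. Let $C\subseteq\tilde Y$ be a general complete intersection curve of very ample divisors, with $C=\tilde Y$ if $j=1$. It is smooth and lies in the smooth locus of $\tilde Y$. Let $G\subseteq C\times\tilde Y$ be the graph of the inclusion. On the blow-up of $C\times\tilde Y$ along $G$, consider the class $D_0=A_1+A_2-E_G$. The normal bundle of $G$ is $T_{\tilde Y}|_C$, so
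\begin{equation}\label{EqSelfInt}
D_0^{j+1}=(j+1)(A\cdot C)(V-2)-K_{\tilde Y}\cdot C.
\end{equation}

The class $D_0$ is nef on every fibre over $C$. Indeed, the fibre over $c$ is the blow-up of $\tilde Y$ at $c$. The multiplicity at $c$ of a curve in $\tilde Y$ is at most the multiplicity of its push-forward at the image $x\in X$ of $c$, and $A-E_x$ is nef.

Let $\mathscr{J}$ be the inverse image on $C\times\tilde Y$ of the ideal of the diagonal of $X$. It is contained in the ideal of $G$. The two ideals agree over a dense open subset of $C$, because $\tilde Y\to Y$ is birational. Pass to a projective model on which both ideals are invertible. There $A_1+A_2-E$ pulls back to a nef class $D=D_0-F$, where $F$ is effective and supported in fibres over $C$. Therefore
$$
D_0^{j+1}-D^{j+1}=\sum_{l=0}^jF\cdot D_0^l\cdot D^{j-l}\ge0,
$$
and so $D_0^{j+1}\ge0$.

If $V<2$, then \eqref{EqSelfInt} gives $K_{\tilde Y}\cdot C<0$. The theorem of Miyaoka and Mori \cite{MM} applies to any curve of negative canonical degree in the smooth locus of a projective variety. It gives a rational curve of $\tilde Y$ through every point of $C$. Since $C$ is general, (ii) follows.
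\end{proof}

\begin{proof}[Proof of Corollary \ref{CoroDiag} and Theorem \ref{ThmCurves}]
Let $t>\hat{s}$ be rational. Choose a cover $\pi:X'\to X$ with $s(X',\pi^*\Acal)<t$.

Applying Lemma \ref{LemmaDiag}(i) on $X'$ gives $\edeg_\Acal Y\ge t^{-j}$ for every subvariety $Y$ of dimension $j\ge1$. So Theorem \ref{ThmMain} applies with $d_j=1/t$ for $j\le f$ and $d_j=\infty$ for $j>f$. Then $\beta\le(f+1)t$.

If no rational curve meets $U$, then none meets $\pi^{-1}(U)$. Lemma \ref{LemmaDiag}(ii) gives $\edeg_\Acal Y\ge2t^{-j}$ for every such $Y$ meeting $U$. So we may take all $d_j=2^{1/n}/t$, and then $\beta=2^{-1/n}(n+1)t$.

In both cases, let $t\to\hat{s}$.
\end{proof}

\section{Examples}\label{SecEx}

The goal of this section is to test the shape of the exponent $\beta$.

\subsection{Equality for every $f$}
Let $1\le f\le n$. Take $X=\Pro^f\times A$, with $A$ an abelian variety of dimension $n-f$, and let $\Acal$ be the exterior product of $\Ocal(1)$ with an ample line sheaf on $A$. The subvarieties of finite \'etale degree are those contained in a fibre over $A$.

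Thus Theorem \ref{ThmMain} applies with $d_1=\dots=d_f=1$ and the remaining $d_j$ infinite. It gives $\beta=f+1$. This is the exact exponent, by Schanuel's theorem applied to one fibre. By Lemma \ref{LemmaDiag}(i) we have $\hat{s}\ge1$ here, so \eqref{EqGP} gives at best $2n$.

\subsection{The sum cannot be replaced by a maximum}
Let $a_1\le\dots\le a_n$ be positive integers and put $w=a_1\cdots a_n$. Over $\Q$, take the weighted projective space
$$
X=\Pro(1,w/a_1,\dots,w/a_n),\qquad \Acal=\Ocal(w),
$$
and let $U=\mathbb{A}^n$ be the chart where the first coordinate is non-zero. The sections of $\Acal^{\otimes m}$ are spanned by the monomials $x^\alpha$ on $U$ with $\sum\alpha_l/a_l\le m$.

On a $j$-dimensional subvariety $Y$ meeting $U$, some $j$ of the coordinates are algebraically independent. Counting the monomials in those coordinates gives $\deg_\Acal Y\ge a_1\cdots a_j$. So Theorem \ref{ThmMain} applies with $d_j=(a_1\cdots a_j)^{1/j}$.

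On the other hand, the integer points with $|x_l|\le T^{1/a_l}$ have height $O(T)$. Hence
$$
N_\Acal(U,\Q,T)\gg T^{1/a_1+\dots+1/a_n}.
$$
Carleman's inequality gives $\beta\le(1+\mathrm{e})\sum 1/a_l$, where $\mathrm{e}=2.718\ldots$. So for all these varieties, $\beta$ is within an absolute constant factor of the true exponent.

Finally, take $a_l=l$. Then $(j+1)/d_j=(j+1)/(j!)^{1/j}<\mathrm{e}$ for every $j$. The true exponent is at least $1+\frac12+\dots+\frac1n$, which exceeds $\mathrm{e}$ for $n\ge9$ and is unbounded in $n$. Hence Theorem \ref{ThmMain} becomes false if $\beta$ is replaced by any fixed multiple of $\max_j(j+1)/d_j$.

\begin{thebibliography}{99}

\bibitem{BB} M. Bays, E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}. Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{BP} E. Bombieri, J. Pila, \emph{The number of integral points on arcs and ovals}. Duke Math. J. 59 (1989).

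\bibitem{BM} Y. Brunebarbe, M. Maculan, \emph{Counting integral points of bounded height on varieties with large fundamental group}. arXiv:2205.05436.

\bibitem{Chen} H. Chen, \emph{Explicit uniform estimation of rational points II. Hypersurface coverings}. J. Reine Angew. Math. 668 (2012).

\bibitem{Chiu} K. C. T. Chiu, \emph{Tower of coverings and polylog-size coverings of rational points}. arXiv:2610.06166.

\bibitem{Dum} M. Dumnicki, \emph{Cutting diagram method for systems of plane curves with base points}. Ann. Polon. Math. 90 (2007).

\bibitem{ELV} J. Ellenberg, B. Lawrence, A. Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}. arXiv:2109.01043.

\bibitem{EV} J. Ellenberg, A. Venkatesh, \emph{On uniform bounds for rational points on nonrational curves}. Int. Math. Res. Not. (2005).

\bibitem{Fuj} K. Fujita, \emph{Uniform K-stability and plt blowups of log Fano pairs}. Kyoto J. Math. 59 (2019).

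\bibitem{GP} N. Garcia-Fritz, H. Pasten, \emph{Xeric varieties}. arXiv preprint, August 2025.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}. Ann. of Math. 155 (2002).

\bibitem{Hr} E. Hrushovski, \emph{On pseudo-finite dimensions}. Notre Dame J. Form. Log. 54 (2013).

\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}. Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Liu} C. Liu, \emph{Determinant method and the pseudo-effective threshold}. arXiv preprint.

\bibitem{MM} Y. Miyaoka, S. Mori, \emph{A numerical criterion for uniruledness}. Ann. of Math. 124 (1986).

\bibitem{Sal} P. Salberger, \emph{Counting rational points on projective varieties}. Proc. Lond. Math. Soc. 126 (2023).

\bibitem{Sch} S. Schanuel, \emph{Heights in number fields}. Bull. Soc. Math. France 107 (1979).

\bibitem{Tan} S. Tanimoto, \emph{On upper bounds of Manin type}. Algebra Number Theory 14 (2020).

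\end{thebibliography}

\end{document}
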